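\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\kl}[2]{{\rm D}(#1\|#2)}

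\title[Spectral estimation and white noise without smoothness]{Reduction of spectral density estimation to Gaussian white noise without smoothness, with applications to aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We observe a stationary Gaussian field on a cube of side $n$ in $\Z^d$, and assume only that its spectral density is bounded by one. We show that the sample can be transformed into an observation of all covariances up to lag $n/(\log n)^{C}$ in independent Gaussian noise. The noise variance is asymptotically the smallest possible, and the error in total variation can be made smaller than any power of $1/n$. No smoothness, mixing or lower bound is required. For spectral densities bounded from below we prove a converse, with a polylogarithmic loss. For continuous positive spectral densities, whatever their modulus of continuity, we obtain a Gaussian regression model for the log-spectrum with Whittle's noise level. Procedures for the Gaussian sequence model thus carry over to spectral estimation, together with their constants and deviation bounds. As an application, we give sharp oracle inequalities for the aggregation of estimators built from the same realization, for the Kullback-Leibler and the quadratic loss.
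\end{abstract}

\maketitle

\section{Introduction}

Let $(X_s, s\in\Z^d)$ be a real centered stationary Gaussian field with spectral density $f$, observed on $\{1,\ldots,n\}^d$. The case $d=1$ is that of a time series. Given estimators $f_1,\ldots,f_N$ and a loss function $\mathcal L$, model selection aggregation asks for an estimator $\hat f$ which satisfies, with probability at least $1-e^{-x}$, a sharp oracle inequality:
\begin{equation}\label{eq:oracle}
\mathcal L(f,\hat f)\le \min_{1\le k\le N}\mathcal L(f,f_k)+R_{n,N,x}.
\end{equation}
Like most problems of nonparametric statistics, this one is best understood in the Gaussian sequence model, where one observes the coefficients of $f$ in independent Gaussian noise. It is natural to ask when results for that model apply to the field.

Le Cam's deficiency makes the question precise. For two experiments $\ce=(P_f)$ and $\cg=(Q_f)$, and a set of parameters $\cf$, it is given by:
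\[
\delta_\cf(\ce,\cg)=\inf_{\mathsf M}\,\sup_{f\in\cf}\,d_{\rm TV}(\mathsf MP_f,Q_f),
\]
where $\mathsf M$ runs over Markov kernels and $d_{\rm TV}$ is the total variation distance. If it is small, then every procedure for $\cg$ has a counterpart for $\ce$ whose output has nearly the same law, for each $f\in\cf$.

In the Gaussian sequence model, one observation can be split into independent ones \cite{Nem}, so that the $f_k$ may be treated as deterministic. The $Q$-aggregation method then gives \eqref{eq:oracle} with the optimal remainder \cite{DRZ}. Projection estimators, and more generally affine estimators, can be aggregated without any splitting \cite{LB,Bel}.

For spectral densities, linear aggregation of lag window estimators is considered in \cite{CP}. Butucea, Delmas, Dutfoy and Fischer \cite{BDDF}, whose work is our starting point, prove \eqref{eq:oracle} for $d=1$ and the Kullback-Leibler loss, with the optimal remainder of order $(\log N+x)/n$. In their result the $f_k$ are deterministic, and $\log f$ and the $\log f_k$ have Sobolev regularity $r>1/2$. To use it with estimated $f_k$ one needs an independent sample. Such a sample is not readily available: a single Gaussian vector with arbitrary unknown covariance cannot be decomposed non-trivially into independent pieces \cite{DNGBW}.

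The same threshold appears in the comparison of experiments. Regression and density estimation on an interval are asymptotically equivalent to white noise for smoothness $r>1/2$ \cite{BL,Nus}, and not for $r=1/2$ \cite{BZ}. The result closest to ours is due to Golubev, Nussbaum and Zhou \cite{GNZ}. For $d=1$, $r>1/2$ and $f$ bounded from below, they show that the time series is asymptotically equivalent to independent Gaussian observations and, under a further Besov condition, to white noise with drift $\log f$. Smooth locally stationary processes are treated in \cite{BMR}. The threshold has a probabilistic meaning: when $\log f$ is bounded, the series is absolutely regular exactly when $\log f$ has Sobolev regularity $1/2$, see Chapter IV of \cite{IR}. For $d\ge2$ one also has to deal with edge effects \cite{Guy,DK}.

Our main result is that no regularity is needed to pass from the field to white noise, provided one gives up the very longest lags and a vanishing fraction of the information. Let $\Pi_Kf$ be the Fourier series of $f$ truncated at lag $K$, and let $\cg_{K,\sigma}$ be the experiment in which we observe:
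\begin{equation}\label{eq:WN}
Y=\Pi_Kf+\sigma\xi,
\end{equation}
with $\xi$ a standard Gaussian vector in the space of even trigonometric polynomials of degree at most $K$. Write $\ce_n$ for the observation of the field, and $\cf$ for the set of \emph{all} spectral densities bounded by $1$. Theorem \ref{theo:main} states that for every integer $L\ge\max(L_0,\log n)$, with $L_0$ depending only on $d$:
\begin{equation}\label{eq:intro}
\delta_\cf(\ce_n,\cg_{K,\sigma})\le e^{-L}\qquad\text{if}\quad K\le \frac n{L^{130}}\quad\text{and}\quad \sigma^2=\frac2{n^d}\Big(1+\frac1L\Big).
\end{equation}
The constant $2$ is optimal, and the range of $K$ is optimal up to the polylogarithmic factor, see Proposition \ref{prop:low}. This range contains the usual truncation level $n^{d/(2r+d)}$ for every smoothness $r>0$.

We complete \eqref{eq:intro} in two ways. When $f$ is bounded from below, \eqref{eq:WN} can be turned back into a field of side $K/L^2$, so that the two models simulate each other up to a polylogarithmic loss, see Theorem \ref{theo:converse}. On any compact set of continuous positive functions, the field can be turned into a Gaussian regression for the log-spectrum with Whittle's noise level, see Theorem \ref{theo:log}. We then derive \eqref{eq:oracle} for estimators built from the same realization, in every dimension, see Theorem \ref{theo:KL} and Corollary \ref{cor:lag}. These results concern the information contained in the sample: the exponent $130$ has not been optimized, and the kernels are not meant for computation.

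We describe the proof of \eqref{eq:intro} briefly. The characteristic function of \eqref{eq:WN} depends on $f$ through the exponential of a linear functional. We estimate this exponential almost without bias and invert the Fourier transform. The result is a signed kernel, of which we keep the positive part. This passage from signed kernels to Markov kernels is used in \cite{LBP} for location models with a known noise distribution. Here the main task is to build the estimator from one realization, whose dependence is unknown. Two facts replace mixing. Disjoint frequency bands are independent for every $f$. Within a band, one Gaussian variable estimates all powers of its variance without bias, and polarization then gives all products of linear functionals of $f$. We assemble these local estimators in a polymer partition function \cite{KP,Dob}. Its logarithm is a sum of local terms, and this is what makes the signed kernel almost positive.

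Section \ref{sec:not} fixes the notation. Section \ref{sec:proc} contains the randomization procedures, and Section \ref{sec:app} their applications to aggregation. The lower bound is in Section \ref{sec:low}. Two technical lemmas are proved in the Appendix.

\section{Notations}\label{sec:not}

We equip $\T^d=(\R/2\pi\Z)^d$ with the uniform probability measure. Integrals over $\T^d$, convolutions, and the scalar product $\sca\cdot\cdot$ and norm $\norm\cdot$ of $L^2(\T^d)$ refer to this measure. We write $|s|$ for the supremum norm of $s\in\Z^d$, $|t|_2$ for the Euclidean norm, and $\cas=\cos+\sin$. A spectral density is an even non-negative integrable function $f$, normalized by:
\[
\Cov(X_s,X_{s'})=\int e^{\ii(s-s')\cdot\omega}f(\omega).
\]
Let $\cf$ be the set of spectral densities with $f\le1$. Any other known bound reduces to this one by scaling.

Let $\cp_K$ be the space of real trigonometric polynomials with frequencies $|k|\le K$, and $\ct_K$ its subspace of even functions. Let $\Pi_K$ be the orthogonal projection on $\ct_K$. The experiments $\ce_n$ and $\cg_{K,\sigma}$ are those of the Introduction. We shall use two elementary randomizations of a Gaussian vector with unknown mean and known covariance $\Sigma$. It can be \emph{completed} to any larger covariance by adding independent noise. It can also be \emph{split} into two independent vectors with the same mean and with covariances $\Sigma/(1-\beta)$ and $\Sigma/\beta$, for $\beta\in(0,1)$:
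\begin{equation}\label{eq:split}
Y^{(1)}=Y+\sqrt{\tfrac\beta{1-\beta}}\,Y',\qquad Y^{(2)}=Y-\sqrt{\tfrac{1-\beta}\beta}\,Y',
\end{equation}
where $Y'\sim\cn(0,\Sigma)$ is independent of $Y$.

Unless stated otherwise, the integers $n,K,L$ and the noise level $\sigma$ satisfy:
\begin{equation}\label{eq:hyp}
L\ge\max(L_0,\log n),\qquad 1\le K\le n/L^{130},\qquad \sigma^2=2n^{-d}(1+1/L).
\end{equation}
The positive constants $c,C$ depend only on $d$ and may change from line to line, and $L_0=L_0(d)$ is large enough. A quantity is \emph{negligible} if it is at most $\exp(-cL\log L)$. Since $n\le e^L$, it stays negligible when multiplied by a fixed power of $n$ or of $e^L$.

For a power series $F(t)=\sum_\gamma F_\gamma t^\gamma$ in finitely many variables and $\rho>0$, we set:
\[
\norm F_\rho=\sum_\gamma|F_\gamma|\,\rho^{\deg\gamma}.
\]
This is a Banach algebra norm. We denote by $F^{[r]}$ the homogeneous part of degree $r$. The Fourier transform of a function $g$ on a Euclidean space is $\hat g(\nu)=\int e^{\ii\nu\cdot y}g(y)\,dy$.

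\section{Reduction to Gaussian white noise}

\subsection{Randomization procedures}\label{sec:proc}

We need two lemmas, which are proved in the Appendix. The first gives a substitute for the standard normal density $\varphi$, on which differential operators of infinite order act boundedly.

\begin{lem}\label{lem:g}
There is a probability density $g$ on $\R$ such that $\norm{g-\varphi}_{L^1}\le3e^{-L^2}$, $\hat g$ vanishes outside $[-L^3,L^3]$, and $|g^{(r)}|\le L^{3r}g$ for all $r\ge1$.
\end{lem}

Let $\eta>0$, $\rho=L^3/\eta$ and $g_\eta=g(\cdot/\eta)/\eta$, and let $G$ be a tensor power of $g_\eta$. For a real power series $F$ with $\norm F_\rho<\infty$, the function $F(-\partial)G$ has Fourier transform $F(\ii\nu)\hat G(\nu)$ and integral $F(0)$. Lemma \ref{lem:g} gives the pointwise bound:
\begin{equation}\label{eq:point}
|F(-\partial)G|\le\norm F_\rho\,G.
\end{equation}
Applying it to $e^Q-1$, with $Q(0)=0$, we obtain:
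\begin{gather}
\norm{e^{Q}(-\partial)G-G}_{L^1}\le e^{\norm Q_\rho}-1,\label{eq:close}\\
e^{Q(\ii\nu)}\hat G(\nu)\ \text{ is a characteristic function if }\ \norm Q_\rho\le\log2.\label{eq:pos}
\end{gather}

The second lemma is a version, for power series, of the classical convergence criterion for polymer models \cite{KP,Dob}. Consider a finite graph in which every closed neighborhood of a vertex has at most $\Delta$ elements. To each non-empty connected set of vertices $\Gamma$ attach a power series $z_\Gamma$ with no term of degree less than $|\Gamma|$. We set:
\[
Z[z]=\sum_{A}\ \prod_{\Gamma\text{ component of }A}z_\Gamma,
\]
where $A$ runs over all sets of vertices.

\begin{lem}\label{lem:polymer}
Assume that $\sum_{\Gamma\ni j}2^{\Delta|\Gamma|}\norm{z_\Gamma}_\rho\le1/2$ for every vertex $j$. Then $\log Z[z]=\sum_j\kappa_j$, with $\kappa_j(0)=0$ and $\norm{\kappa_j}_\rho\le1$. The part $\kappa_j^{[r]}$ is a function only of those $z_\Gamma$ for which $\Gamma$ lies within graph distance $r$ of $j$, and contains only their variables. If $z'$ satisfies the same assumptions, then:
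\begin{equation}\label{eq:lip}
\norm{\log Z[z]-\log Z[z']}_\rho\le\sum_\Gamma2^{\Delta|\Gamma|}\norm{z_\Gamma-z'_\Gamma}_\rho.
\end{equation}
\end{lem}

\subsubsection{Bounded spectral densities}

We first choose local coordinates for $f$. A function $a$ is called \emph{$J$-regular} if its partial derivatives of order $r$ are bounded by $C^{r+1}(r!)^2J^r$, for all $r\ge0$. This is a rescaled Gevrey condition. Up to a change of $C$, it is preserved by products, and by composition with a fixed function which is analytic near a compact set containing the range, see Chapter 1 of \cite{Rod}. By repeated integration by parts, the Fourier coefficient of order $s$ of a $J$-regular function is at most $C\exp(-c\sqrt{|s|/J})$.

Let $\phi(y)=\exp(-1/(1-y^2))\ind_{\{|y|<1\}}$ and $w=\phi/(\sum_{k\in\Z}\phi(\cdot-k)^2)^{1/2}$. For an integer $J\ge5$ and $j\in(\Z/J\Z)^d$, define $w^J_j(\omega)=\prod_{l=1}^dw(J\omega_l/2\pi-j_l)$ on the cube of $\T^d$ with center $2\pi j/J$ and half-side $2\pi/J$, and $w^J_j=0$ elsewhere. These functions are $J$-regular, and:
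\[
\sum_j(w_j^J)^2=1,\qquad\int(w_j^J)^2=J^{-d}.
\]
We use a coarse scale $M$ and a fine scale $J$:
\[
M=\lfloor n/L^{126}\rfloor,\qquad J=L^{120}M,\qquad D=(J/M)^d=L^{120d},\qquad h=M^{d/2}J^{-d}.
\]
Notice that $K\le M$ and $L^6\le n/J\le2L^6$. For $m\in(\Z/M\Z)^d$ and $k\in\Z^d$, we set, on the cube which carries $w^M_m$:
\[
\chi_{m,k}(\omega)=(M/2)^{d/2}\,w^M_m(\omega)\,\cas\big(k\cdot(M\omega-2\pi m)/2\big).
\]
The functions $\cas(k\cdot y)$ form an orthonormal basis on $[-\pi,\pi]^d$ for the uniform probability measure. Hence the $\chi_{m,k}$ form a Parseval frame of $L^2(\T^d)$. We keep the indices in $\ca=\{(m,k):|k|\le L^4\}$. For $\alpha\in\ca$, the function $M^{-d/2}\chi_\alpha$ is $J$-regular and bounded by $1$. Set $\vartheta_\alpha=\sca f{\chi_\alpha}$, and $T_t=\sum_\alpha t_\alpha\chi_\alpha$ for $t\in\R^\ca$. Then, for $f\in\cf$:
\begin{equation}\label{eq:frame}
\norm{T_t}\le|t|_2,\qquad\text{and}\qquad\norm{\Pi_KT_\vartheta-\Pi_Kf}\ \text{ is negligible.}
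\end{equation}
The first property holds for every Parseval frame. For the second, notice that $e^{\ii s\cdot\omega}w^M_m$ is $M$-regular when $|s|\le K$. The frame coefficients of $e^{\ii s\cdot\omega}$ are therefore at most $Ce^{-c\sqrt{|k|}}$, and those outside $\ca$ contribute at most $n^Ce^{-cL^2}$.

From now on we write $w_j=w_j^J$ and call $j\in(\Z/J\Z)^d$ a \emph{cell}. Two cells are adjacent if $|j-j'|\le3$ or $|j+j'|\le3$, modulo $J$. This defines a graph with $\Delta=2\cdot7^d$. An \emph{atom} is a pair $i=(j,\alpha)$ such that $w_j\chi_\alpha\not\equiv0$. Each cell belongs to at most $CL^{4d}$ atoms, and each $\alpha$ to at most $CD$ atoms. We set:
\[
\psi_i=M^{-d/2}w_j^2\chi_\alpha,\qquad\theta_i=\int w_j^2\chi_\alpha f,
\]
so that $|\psi_i|\le1$, $|\theta_i|\le h$ and $\vartheta_\alpha=\sum_j\theta_{(j,\alpha)}$. For a tuple of atoms $I=(i_1,\ldots,i_r)$, repetitions being allowed, let $\Gamma(I)$ be its set of cells, $\theta_I=\theta_{i_1}\cdots\theta_{i_r}$ and $t_I=t_{\alpha_1}\cdots t_{\alpha_r}$. We call $I$ \emph{admissible} if $1\le r\le L$ and $\Gamma(I)$ is connected.

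We now estimate $\theta_I$, using at first the field on all of $\Z^d$. For a real function $a\in L^2(\T^d)$ and $\tau\in\Z^d$, we set:
\[
X_\tau(a)=\sum_{s\in\Z^d}\check a_sX_{\tau+s},\qquad\text{with}\quad\check a_s=\int a(\omega)\cas(s\cdot\omega).
\]
The transfer function $\sum_s\check a_se^{\ii s\cdot\omega}$ equals $a_{\rm even}+\ii\,a_{\rm odd}$. As $f$ is even, we get:
\begin{equation}\label{eq:cov}
\Cov\big(X_\tau(a),X_\tau(a')\big)=\int aa'f.
\end{equation}
Let $n_0=\lfloor n/L^2\rfloor$ and $n_1=n-2n_0$, and fix a point $\tau_0$ of $\Theta=\{n_0+1,\ldots,n-n_0\}^d$. For a single atom $i=(j,\alpha)$ we average over translations, as in Welch's method \cite{Wel}:
\[
U^0_i=n_1^{-d}\sum_{\tau\in\Theta}X_\tau(w_j)\,X_\tau(w_j\chi_\alpha).
\]
For an admissible $I$ of length $r\ge2$, let $b$ be the sum of the $w_{j'}^2$ over all $j'$ such that $|j'-j|\le1$ for some $j\in\Gamma(I)$. Then $0\le b\le1$, and $b=1$ on the supports of $\psi_{i_1},\ldots,\psi_{i_r}$. For $\epsilon\in\{-1,1\}^r$ we set:
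\begin{gather*}
a_\epsilon=b\,\Big(1+\frac1{2r}\sum_{l=1}^r\epsilon_l\psi_{i_l}\Big)^{1/2},\\
U^0_I=\frac{(2r)^rM^{rd/2}}{r!\,(2r-1)!!}\ 2^{-r}\sum_\epsilon\epsilon_1\cdots\epsilon_r\,X_{\tau_0}(a_\epsilon)^{2r}.
\end{gather*}
Finally, for every admissible $I$ of length $r$, let $U_I$ be the sum of $U_I^0$ and of a uniform variable on $[-e^{-L}h^r,e^{-L}h^r]$. These uniform variables are independent of each other and of the field.

\begin{lem}\label{lem:U}
Let $f\in\cf$.
\begin{enumerate}
\item[(i)] For $I$ admissible of length $r$, we have $\E U_I=\theta_I$ and $(\E|U_I|^{L^2})^{1/L^2}\le(CL^3h)^r$.
\item[(ii)] If the sets of cells $A_1,\ldots,A_k$ are pairwise disjoint and non-adjacent, then the families $(U_I,\Gamma(I)\subset A_l)$, $1\le l\le k$, are independent.
\item[(iii)] For $t\in\R^\ca$, we have $\Var\big(\sum_{i=(j,\alpha)}U_it_\alpha\big)\le2n^{-d}(1+C/L^2)\,|t|_2^2$.
\item[(iv)] A Markov kernel which does not depend on $f$ maps the observation of $\ce_n$ to an array whose law is at a negligible distance from that of $(U_I)$.
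\end{enumerate}
\end{lem}

\begin{proof}
(i) A centered Gaussian variable of variance $v$ has $L^q$ norm at most $\sqrt{qv}$. With \eqref{eq:cov}, this settles the case $r=1$. For $r\ge2$ we have $a_\epsilon^2=b^2+(2r)^{-1}\sum_l\epsilon_l\psi_{i_l}$, so that:
\[
\frac{\E X_{\tau_0}(a_\epsilon)^{2r}}{(2r-1)!!}=\Big(\int b^2f+\frac{M^{-d/2}}{2r}\sum_{l=1}^r\epsilon_l\theta_{i_l}\Big)^r.
\]
Averaging against $\epsilon_1\cdots\epsilon_r$ keeps only the $r!$ terms which contain every $\epsilon_l$ once. This gives $\E U_I=\theta_I$. Moreover $\norm{a_\epsilon}^2\le CrJ^{-d}$ and $(2r)^r/(r!\,(2r-1)!!)\le(C/r)^r$. Hence the norm of order $L^2$ of $U^0_I$ is at most $(C/r)^rM^{rd/2}(Cr^2L^2J^{-d})^r\le(CL^3h)^r$.

(ii) The transfer functions used in $U_I^0$ are supported in the union of the cubes with centers $\pm2\pi j/J$, $j\in\Gamma(I)$, and half-side $4\pi/J$. For different $A_l$ these unions meet in null sets. The corresponding jointly Gaussian variables are uncorrelated, hence independent.

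(iii) Let $p_{j,\tau}$ and $q_{j,\tau}$ be the vectors of coefficients, in $\ell^2(\Z^d)$, of $X_\tau(w_j)$ and $X_\tau(w_jT_t)$. Then $\sum_iU_i^0t_\alpha$ is the quadratic form in $X$ with matrix:
\[
B=n_1^{-d}\sum_j\sum_{\tau\in\Theta}p_{j,\tau}\otimes q_{j,\tau}.
\]
The squared moduli of the transfer functions of the $w_j$ add up to $\sum_j(w_j(\omega)^2+w_j(-\omega)^2)/2=1$. So the $p_{j,\tau}$, $\tau\in\Z^d$, form a Parseval frame, and the Hilbert-Schmidt norm of $B$ satisfies:
\[
\norm B_{\rm HS}^2\le n_1^{-2d}\sum_j\sum_{\tau\in\Theta}|q_{j,\tau}|_2^2=n_1^{-d}\norm{T_t}^2\le n_1^{-d}|t|_2^2.
\]
The covariance operator of $X$ has norm at most $1$, so the variance of the form is at most $2\norm B^2_{\rm HS}$. The uniform variables add at most $CDh^2e^{-2L}|t|_2^2\le CL^{6d}e^{-2L}n^{-d}|t|_2^2$.

(iv) Restrict each sum $X_\tau(a)$ to $|s|\le n_0$. This defines variables $\tilde U^0_I$ which depend only on the observed cube. The functions $w_j$, $M^{-d/2}w_j\chi_\alpha$ and $a_\epsilon$ are $J$-regular with a common constant. Indeed, $b$ is locally a sum of a bounded number of terms, and $r^{-1}\sum_l\epsilon_l\psi_{i_l}$ is an average. As $n_0/J\ge L^4/2$, the restriction changes each $X_\tau(a)$ by at most $n^Ce^{-cL^2}$ in quadratic mean. The inequality $|y^{2r}-y'^{2r}|\le2r|y-y'|(|y|^{2r-1}+|y'|^{2r-1})$ and the Gaussian moment bound then give:
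\[
\E|U_I^0-\tilde U_I^0|\le h^re^{CL\log L-cL^2}.
\]
Add the uniform variables to the $\tilde U_I^0$. Given the field, the distance between the laws of the two arrays is at most $\sum_Ie^Lh^{-r}|U_I^0-\tilde U_I^0|$. There are at most $J^d(CL^{5d})^L\le e^{CL\log L}$ admissible tuples, so the expectation of this sum is negligible.
\end{proof}

We can now state the main result.

\begin{theo}\label{theo:main}
Let $d\ge1$. There is a constant $L_0=L_0(d)$ such that, under \eqref{eq:hyp}, a Markov kernel maps $(X_s,s\in\{1,\ldots,n\}^d)$ to a random element $Y$ of $\ct_K$ whose law, for every $f\in\cf$, is within total variation distance $e^{-L}$ of that of $\Pi_Kf+\sigma\xi$. In particular:
\[
\delta_\cf(\ce_n,\cg_{K,\sigma})\le e^{-L}.
\]
\end{theo}

\begin{proof}
By Lemma \ref{lem:U} (iv), we may assume that $(U_I)$ is observed. We set:
\[
\rho_0=\frac1{hL^{4d+6}},\qquad\eta=\frac{n^{-d/2}}L,\qquad\rho=\frac{L^3}\eta,\qquad u=\frac\rho{\rho_0},\qquad\sigma_0^2=\frac2{n^d}\Big(1+\frac1{2L}\Big).
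\]
Then $u=L^{4d+10}(n/J)^{d/2}D^{-1/2}\le CL^{-43d}$, which gives:
\begin{equation}\label{eq:u}
Du^2\le CL^{34d},\qquad Du^3\le CL^{-9d},\qquad Du^4\le CL^{-52d}.
\end{equation}

\subsubsection*{First step: An estimator of $\exp(t\cdot\vartheta)$}
For $I$ admissible of length $r$, let $U_I^*=U_I\ind_{\{|U_I|\le(L^4h)^r\}}$. The moment bound of Lemma \ref{lem:U} (i) implies:
\begin{equation}\label{eq:trunc}
\big(\E|U_I^*-U_I|^2\big)^{1/2}\le e^{-L^2}(L^4h)^r.
\end{equation}
For a connected set of cells $\Gamma$, we define:
\[
z_\Gamma(t)=\sum_{r=1}^L\frac1{r!}\sum_{I}U_I^*\,t_I,\qquad\bar z_\Gamma(t)=\sum_{r=1}^\infty\frac1{r!}\sum_I\theta_I\,t_I,
\]
where the inner sums run over the tuples of length $r$ with $\Gamma(I)=\Gamma$. There is no such tuple if $r<|\Gamma|$, and there are at most $(CrL^{4d})^r$ of them otherwise. Hence the parts of degree $r$ of $z_\Gamma$ and $\bar z_\Gamma$ have norm $\norm\cdot_{\rho_0}$ at most:
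\[
(CrL^{4d+4}h\rho_0)^r/r!\le(C/L^2)^r\le L^{-r}.
\]
A cell belongs to at most $\Delta^{2k}$ connected sets of size $k$. So $z$, $\E z$ and $\bar z$ all satisfy the assumption of Lemma \ref{lem:polymer} at radius $\rho_0$. By \eqref{eq:trunc}, the same count gives:
\[
\norm{\E z_\Gamma-\bar z_\Gamma}_{\rho_0}\le2e^{-L^2}L^{-|\Gamma|}+2L^{-\max(L,|\Gamma|)}\le4L^{-L/2}L^{-|\Gamma|/2}.
\]

Let $Z=Z[z]$. This is a polynomial with $Z(0)=1$, whose coefficients are bounded functions of $(U_I)$. Lemma \ref{lem:U} (ii) gives $\E Z=Z[\E z]$. With $\ell_j(t)=\sum_\alpha\theta_{(j,\alpha)}t_\alpha$, we have $\bar z_\Gamma=\prod_{j\in\Gamma}(e^{\ell_j}-1)$, and thus $Z[\bar z]=\prod_je^{\ell_j}=e^{t\cdot\vartheta}$. We deduce from \eqref{eq:lip} that:
\begin{equation}\label{eq:mean}
\E Z(t)=\exp\big(t\cdot\vartheta+R_0(t)\big),\qquad\text{with $R_0(0)=0$ and $\norm{R_0}_{\rho_0}$ negligible.}
\end{equation}

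\subsubsection*{Second step: Decomposition of $\log Z$}
Write $\log Z=\sum_j\kappa_j$ as in Lemma \ref{lem:polymer}. Since $\norm{\kappa_j}_{\rho_0}\le1$, we have $\norm{\kappa_j^{[r]}}_\rho\le u^r$.

The linear part of $\log Z$ is $t\cdot S=\sum_iU_i^*t_\alpha$. Let $\Sigma$ be the covariance matrix of $S$. By Lemma \ref{lem:U} (iii) and \eqref{eq:trunc}, we have:
\begin{equation}\label{eq:Sigma}
\Sigma\le\sigma_0^2\,{\rm Id}.
\end{equation}
The quadratic part of $\log Z$ is $Z^{[2]}-(t\cdot S)^2/2$, while \eqref{eq:mean} gives $R_0^{[2]}=\E Z^{[2]}-(t\cdot\E S)^2/2$. Therefore:
\begin{equation}\label{eq:quad}
\E(\log Z)^{[2]}=R_0^{[2]}-\tfrac12\,t^T\Sigma t.
\end{equation}

Divide the cells into $M^d$ cubic blocks $B_m$ of $D$ cells each, and set:
\[
W_m=\sum_{j\in B_m}\big(\kappa_j^{[2]}-\E\kappa_j^{[2]}\big),\qquad Q_m=W_m\ind_{\{\norm{W_m}_\rho\le1/2\}}+\sum_{j\in B_m}\sum_{r=3}^L\kappa_j^{[r]}.
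\]
By \eqref{eq:u}, we have $\norm{Q_m}_\rho\le1/2+2Du^3\le\log2$. A cell within graph distance $L$ of $B_m$ is within distance $3L$ of $B_m\cup(-B_m)$, and a block has side $L^{120}$. Thus $W_m$ and $Q_m$ contain only the variables of a deterministic set $\ca_m\subset\ca$ with $|\ca_m|\le CL^{4d}$. Each $\alpha$ belongs to at most $p$ of these sets, where $p$ depends only on $d$.

Let $N_*$ be the number of blocks with $\norm{W_m}_\rho>1/2$. Using \eqref{eq:quad} and $\norm{W_m}_\rho\le2Du^2$, we obtain:
\begin{equation}\label{eq:dec}
\log Z=t\cdot S-\tfrac12\,t^T\Sigma t+\sum_mQ_m+R,
\end{equation}
with $R(0)=0$ and:
\[
\norm R_\rho\le\norm{R_0}_{\rho_0}+2J^du^{L+1}+2Du^2N_*.
\]

We claim that $\E e^{\norm R_\rho}-1$ is negligible. By Lemma \ref{lem:polymer} and Lemma \ref{lem:U} (ii), the $\kappa_j^{[2]}$ are independent along any set of cells at mutual graph distance at least $6$. The cells can be partitioned into $C$ such sets. The polynomial $W_m$ has at most $CL^{8d}$ coefficients. Each of them, multiplied by $\rho^2$, is a sum of $D$ centered variables bounded by $2u^2$. Hoeffding's inequality on each set of the partition gives:
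\[
{\mathbb P}\big(\norm{W_m}_\rho>1/2\big)\le CL^{8d}\exp\Big(-\frac{cL^{-16d}}{Du^4}\Big)\le\exp(-cL^{36d}).
\]
Likewise, the blocks can be partitioned into $C$ sets along which the $W_m$ are independent. By H\"older's inequality and \eqref{eq:u}:
\[
\E\exp(2Du^2N_*)\le\Big(1+\exp\big(CL^{34d}-cL^{36d}\big)\Big)^{M^d}.
\]
This proves the claim.

\subsubsection*{Third step: The signed kernel}
Let $G=g_\eta^{\otimes\ca}$, and let $k$ be the real integrable function on $\R^\ca$ with Fourier transform:
\[
\hat k(\nu)=Z(\ii\nu)\,e^{-\sigma_0^2|\nu|_2^2/2}\,\hat G(\nu)^{p+1}.
\]
It has integral $1$, and it is computed from $(U_I)$ without knowledge of $f$. By \eqref{eq:mean}, \eqref{eq:close} and Lemma \ref{lem:g}, its expectation $\E k$ is at a negligible $L^1$ distance from the density of $\cn(\vartheta,\sigma_1^2\,{\rm Id})$, where:
\[
\sigma_1^2=\sigma_0^2+(p+1)\eta^2\le\sigma^2.
\]

The function $\hat G$ vanishes outside $[-\rho,\rho]^\ca$, and on this cube all the series in \eqref{eq:dec} converge absolutely at $t=\ii\nu$. Hence:
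\[
\hat k(\nu)=\Big[e^{\ii\nu\cdot S-\nu^T(\sigma_0^2{\rm Id}-\Sigma)\nu/2}\Big]\ \Big[\hat G(\nu)^p\prod_me^{Q_m(\ii\nu)}\Big]\ \Big[e^{R(\ii\nu)}\hat G(\nu)\Big].
\]
The first bracket is a characteristic function by \eqref{eq:Sigma}. In the second, we give each $Q_m$ its own factor $\prod_{\alpha\in\ca_m}\hat g_\eta(\nu_\alpha)$, which is possible by the definition of $p$. By \eqref{eq:pos}, this bracket is then a product of characteristic functions. Applying \eqref{eq:close} to the third bracket, we see that $k$ is within $L^1$ distance $e^{\norm R_\rho}-1$ of a probability density. By the claim of the second step, $\E\norm{k_-}_{L^1}$ is negligible, where $k_-$ is the negative part of $k$.

\subsubsection*{Fourth step: Conclusion}
Draw $y\in\R^\ca$ from the density $k_+/\int k_+$. This density is at $L^1$ distance $2\norm{k_-}_{L^1}$ from $k$. So the law of $y$ is at a negligible distance from $\E k$, and thus from $\cn(\vartheta,\sigma_1^2\,{\rm Id})$. Under the latter law, $\Pi_KT_y$ is Gaussian. By \eqref{eq:frame}, its mean differs from $\Pi_Kf$ by a negligible amount, and its covariance is known and at most $\sigma^2\,{\rm Id}$. We complete the covariance to $\sigma^2\,{\rm Id}$ to get $Y$. Since $1/\sigma\le n^{d/2}$, the error on the mean has a negligible effect in total variation. The sum of all the errors is at most $e^{-L}$ when $L_0$ is large enough.
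\end{proof}

\subsubsection{Spectral densities bounded from below}

We now go in the other direction. The next lemma allows us to apply a small nonlinear correction to the parameter of a Gaussian variable.

\begin{lem}\label{lem:scalar}
Let $v,\eta>0$, $\rho=L^3/\eta$ and $q\in\{1,2\}$. Let $R$ be analytic on the closed disc of center $0$ and radius $L^2\sqrt v$, and real on the real axis. Assume that $R(0)=0$ and $\rho^q|R|\le1$ on this disc. Then there is a Markov kernel which, for every real $|u|\le L\sqrt v$, maps $\cn(u,v)$ to a density at a negligible $L^1$ distance from $\exp(R(u)(-\partial)^q)g_\eta$.
\end{lem}

\begin{proof}
Write $\exp(R(u)t^q)=1+\sum_{k\ge1}c_k(t)u^k$. Cauchy's formula gives $\norm{c_k}_\rho\le e\,(L^2\sqrt v)^{-k}$. Consider the Hermite polynomials $H_k(y)=\int(y+\ii\sqrt v\,y')^k\varphi(y')\,dy'$. If $y\sim\cn(u,v)$ and $k\le L$, then $\E H_k(y)=u^k$ and $\E H_k(y)^2\le(2L\sqrt v)^{2k}$. We set:
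\[
F_y=1+\ind_{\{|y|\le2L\sqrt v\}}\sum_{k=1}^Lc_kH_k(y).
\]
On the event in the indicator we have $|H_k(y)|\le(3L\sqrt v)^k$, so that $\norm{F_y-1}_\rho\le1$. By \eqref{eq:point}, $F_y(-\partial)g_\eta$ is a probability density, and we take it as the kernel. The event fails with probability at most $2e^{-L^2/2}$, and $\sum_{k>L}\norm{c_k}_\rho|u|^k\le CL^{-L}$. Hence $\norm{\E F_y-\exp(R(u)t^q)}_\rho$ is negligible, and we conclude by \eqref{eq:point}.
\end{proof}

Let $F_K\ge0$ be the Fej\'er kernel on $\T$, with Fourier coefficients $(1-|k|/K)_+$. For $1\le\ell<K$, the de la Vall\'ee Poussin kernel is:
\[
V_{\ell,K}(\omega)=\prod_{l=1}^d\frac{KF_K(\omega_l)-\ell F_\ell(\omega_l)}{K-\ell}.
\]
It belongs to $\ct_K$. Its Fourier coefficients lie in $[0,1]$ and equal $1$ for $|k|\le\ell$, and its $L^1$ norm is at most $((K+\ell)/(K-\ell))^d$. Let $\Omega_K$ be the grid $\frac{2\pi}{2K+1}\Z^d$ in $\T^d$, which has $P=(2K+1)^d$ points.

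\begin{theo}\label{theo:converse}
Assume \eqref{eq:hyp} and $\ell=\lfloor K/L^2\rfloor\ge1$. Let $\cf'=\{f\in\cf:f\ge1/L\}$. Then we have:
\[
\delta_{\cf'}(\cg_{K,\sigma},\ce_\ell)\le e^{-L}.
\]
\end{theo}

\begin{proof}
Let $\tilde f=V_{\ell,K}*f$. The negative part of $V_{\ell,K}$ has mass at most $C/L^2$, so $\tilde f\ge1/(2L)$. Complete the noise in $V_{\ell,K}*Y$ to covariance $\sigma^2\,{\rm Id}$ on $\cp_K$. The values of the resulting polynomial on $\Omega_K$ are independent, with laws $\cn(\tilde f(\omega),\sigma^2P)$, and $\sigma^2P\le CL^{-130}$.

Fix $\omega\in\Omega_K$ and set $a=\tilde f(\omega)$. Split the value at $\omega$ into independent $y_0$ and $y_1$ with variance $v=2\sigma^2P$, and condition on $y_0$. Outside an event of negligible probability, $u=a-y_0$ satisfies $|u|\le L\sqrt v$, and then $y_0\ge L^{-2}$. Apply Lemma \ref{lem:scalar} to $y_1-y_0$, with $\eta=1/L$, $q=2$ and $R(u)=u/2$. Then add an independent $\cn(0,y_0-\eta^2)$ variable. Up to a negligible error in total variation, the result $\zeta_\omega$ has characteristic function $e^{-(a-\eta^2)\nu^2/2}\hat g_\eta(\nu)$. By Lemma \ref{lem:g}, its law is at a negligible distance from $\cn(0,a)$.

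We do this independently at the $P\le n^d$ grid points. We may then treat the $\zeta_\omega$ as independent $\cn(0,\tilde f(\omega))$ variables. Set $X'_s=P^{-1/2}\sum_\omega\zeta_\omega\cas(s\cdot\omega)$. Since $\tilde f$ is even:
\[
\Cov(X'_s,X'_{s'})=\frac1P\sum_{\omega\in\Omega_K}\tilde f(\omega)\cos\big((s-s')\cdot\omega\big).
\]
For $|s-s'|\le\ell$, this is the Fourier coefficient of order $s-s'$ of $\tilde f$, and thus of $f$.
\end{proof}

\subsubsection{Continuous spectral densities}

The noise level of Theorem \ref{theo:main} corresponds to the least favorable density $f=1$. If $f$ is continuous, the noise can be adapted to the unknown value of $f$ at each frequency. This leads to a discrete form of the model for $\log f$ of \cite{GNZ}.

\begin{theo}\label{theo:log}
Let $\cc$ be a set of continuous positive spectral densities on $\T^d$ which is compact for the supremum norm, and let $\varepsilon>0$. Let $K=K_n$ satisfy $(\log n)^2\le K\le n/(\log n)^{131}$, and set $\tilde f=V_{\lfloor K/2\rfloor,K}*f$. Let $\mathcal R_n$ be the experiment in which we observe:
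\[
\log\tilde f(\omega)+\Big(\frac{2(1+\varepsilon)P}{n^d}\Big)^{1/2}\xi_\omega,\qquad\omega\in\Omega_K,
\]
with independent standard normal $\xi_\omega$. Then $\delta_\cc(\ce_n,\mathcal R_n)\to0$ as $n\to\infty$.
\end{theo}

\begin{proof}
We have $\tilde f\to f$ in supremum norm, uniformly on $\cc$, so $\mathcal R_n$ is well defined for large $n$. It is enough to treat small $\varepsilon$, with $1+C\varepsilon$ in place of $1+\varepsilon$. We take $L=\lceil\log n\rceil$. All the limits below are uniform on $\cc$.

\subsubsection*{First step: Prewhitening}
By compactness, there is a finite family of positive even trigonometric polynomials such that each $f\in\cc$ satisfies $|A^2f-(1-\varepsilon/2)|\le\varepsilon/8$ for some member $A$. By compactness again, there are $k_0$ and $r_0>0$ with the following property: if the covariances of $f,f'\in\cc$ at lags $|k|\le k_0$ differ by at most $r_0$, then $|f/f'-1|\le\varepsilon/8$.

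Tile the space of these covariance vectors by cubes of side $r_0$, and shift the tiling uniformly at random. To each cube attach the first member $A$ such that $q=A^2$ satisfies:
\[
1-\varepsilon\le qf\le1
\]
for all $f\in\cc$ whose covariance vector is in the cube. Such a member exists by the two properties above. We select the cube which contains the empirical covariances. These converge in probability, so with probability $1-o(1)$ we select the cube of the true covariances. That cube is independent of the field. We may therefore condition on the shift and treat $A$ as fixed.

Filtering by $A$ gives a field with spectral density $qf\in\cf$, observed on a cube of side $n-O(1)$. We apply Theorem \ref{theo:main} with $2K$ in place of $K$, and complete the noise to $\cp_{2K}$. Up to an error $o(1)$, we obtain $Y=\Pi_{2K}(qf)+\sigma\xi$, where $\xi$ is standard in $\cp_{2K}$ and $\sigma^2=(2+o(1))n^{-d}$.

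\subsubsection*{Second step: Independent observations on the grid}
For $\omega\in\Omega_K$, set $V_\omega=V_{\lfloor K/2\rfloor,K}(\omega-\cdot)$ and $y_\omega=\sca Y{q(\omega)V_\omega/q}$. The function $1/q$ is analytic and belongs to a finite family. Hence $\E y_\omega$ differs from $a_\omega=q(\omega)\tilde f(\omega)$ by $O(n^Ce^{-c'K})$ for some $c'>0$. This is smaller than any power of $1/n$.

For $t\in\R^{\Omega_K}$, Parseval's identity gives $\norm{\sum_\omega t_\omega V_\omega}^2\le P|t|_2^2$. Let $E_\omega=(q(\omega)/q-1)V_\omega$. We bound $|V_\omega|$ by a sum of products of Fej\'er kernels, whose averages on the grid equal their integrals. This gives:
\[
\sup_{\T^d}\sum_\omega|E_\omega|=O(P),\qquad\max_\omega\int|E_\omega|=o(1).
\]
By the Cauchy-Schwarz inequality, $\norm{\sum_\omega t_\omega E_\omega}^2=o(P)|t|_2^2$. So the covariance matrix of $(y_\omega)$, which is known, is at most $(1+o(1))\sigma^2P\,{\rm Id}$. After completion, and up to an error $o(1)$, the $y_\omega$ are independent with laws $\cn(a_\omega,v_0)$, where:
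\[
v_0=2(1+\varepsilon)Pn^{-d}=O(L^{-130}),\qquad a_\omega\ge1-2\varepsilon.
\]

\subsubsection*{Third step: Taking logarithms}
Fix $\omega$. Split $y_\omega$ into independent $y_0,y_1,y_2$ with variances $v=v_0/\varepsilon$, $v_0/(1-2\varepsilon)$ and $v$, and condition on $y_0$. Outside an event of negligible probability, $u=a_\omega-y_0$ satisfies $|u|\le L\sqrt v$, and then $y_0\ge1-3\varepsilon$. We write:
\[
\log a_\omega=\log y_0+u/y_0+R(u),\qquad R(u)=\log(1+u/y_0)-u/y_0.
\]
Take $\eta^2=\varepsilon v_0$. On the disc of radius $L^2\sqrt v$ we have $L^3|R|/\eta=O(L^7\sqrt{v_0})=o(1)$. So Lemma \ref{lem:scalar}, with exponent one, maps $y_2-y_0$ to a variable $\zeta$ whose law is at a negligible distance from $g_\eta(\cdot-R(u))$, and thus from $\cn(R(u),\eta^2)$. Up to a negligible error, the variable:
\[
\log y_0+(y_1-y_0)/y_0+\zeta-\log q(\omega)
\]
is conditionally Gaussian with mean $\log\tilde f(\omega)$. Its conditional variance is known and at most $(1+C\varepsilon)v_0$. We complete it to this value, after which the law no longer depends on $y_0$. The errors at the $P\le n^d$ grid points add up to $o(1)$.
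\end{proof}

\subsection{Applications}\label{sec:app}

In this section we assume \eqref{eq:hyp}, and $Y$ denotes the statistic of Theorem \ref{theo:main}. It is a function of the sample and of an independent randomization. Any statement which holds with probability $1-e^{-x}$ in the model \eqref{eq:WN} holds for $Y$ with probability at least $1-e^{-x}-e^{-L}$.

\subsubsection{Aggregation for the Kullback-Leibler divergence}

As in \cite{BDDF}, we use the loss $\kl f{f'}=\int\big(f\log(f/f')-f+f'\big)$. Fix $\beta\in(0,1)$ and define $Y^{(1)}$ and $Y^{(2)}$ by \eqref{eq:split}, with $\Sigma=\sigma^2\,{\rm Id}$. The initial estimators $f_k=\exp(g_k)$, $1\le k\le N$, are arbitrary measurable functions of $Y^{(1)}$, with each $g_k$ bounded.

We use the penalized criterion of \cite{BDDF}, with $Y^{(2)}$ in place of the periodogram. For $\lambda$ in the simplex of $\R^N$, let $g_\lambda=\sum_k\lambda_kg_k$ and:
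\[
H(\lambda)=\sca{g_\lambda}{Y^{(2)}}-\frac12\int e^{g_\lambda}-\frac12\sum_{k=1}^N\lambda_k\int e^{g_k}.
\]
Let $\hat\lambda$ be a maximizer of $H$, and set $\hat g=g_{\hat\lambda}$ and $\hat f=\exp(\hat g)$.

\begin{theo}\label{theo:KL}
Let $f\in\cf$ and assume that $f_k\ge a>0$ for all $k$. Then for every $x>0$, with probability at least $1-e^{-x}-e^{-L}$:
\[
\kl f{\hat f}\le\min_{1\le k\le N}\kl f{f_k}+\frac{5(\log N+x)}{a\beta\,n^d}+\max_{k,l}\,\sca{g_k-g_l}{f-\Pi_Kf}.
\]
The last term is zero if the $g_k$ belong to $\ct_K$.
\end{theo}

\begin{proof}
By Theorem \ref{theo:main}, we may work in the model \eqref{eq:WN}. There we condition on $Y^{(1)}$, which is independent of $Y^{(2)}$, and follow the argument of \cite{DRZ,BDDF}. Let $l$ be the index of the best estimator. The functional $g\mapsto\int e^g$ is $a$-strongly convex for $\norm\cdot$ on $\{e^g\ge a\}$. Using this, and the optimality of $\hat\lambda$ for the first line, we get:
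\begin{align*}
H(\hat\lambda)&\ge\sca{g_l}{Y^{(2)}}-\int e^{g_l}+\frac a4\norm{\hat g-g_l}^2,\\
H(\hat\lambda)&\le\sca{\hat g}{Y^{(2)}}-\int e^{\hat g}-\frac a4\sum_k\hat\lambda_k\norm{g_k-\hat g}^2.
\end{align*}
Since $\norm{\hat g-g_l}^2+\sum_k\hat\lambda_k\norm{g_k-\hat g}^2=\sum_k\hat\lambda_k\norm{g_k-g_l}^2$, it follows that:
\[
\kl f{\hat f}-\kl f{f_l}\le\max_k\Big(\sca{g_k-g_l}{Y^{(2)}-f}-\frac a4\norm{g_k-g_l}^2\Big).
\]
Replacing $f$ by $\Pi_Kf$ on the right produces the last term of the statement. The variable $\sca{g_k-g_l}{Y^{(2)}-\Pi_Kf}$ is centered Gaussian, with variance at most $\sigma^2\norm{g_k-g_l}^2/\beta$. So each remaining term of the maximum has Laplace transform at most $1$ at the point $a\beta/(2\sigma^2)$. Markov's inequality, a union bound and $2\sigma^2\le5n^{-d}$ give the result.
\end{proof}

\begin{rem}
For $d=1$, the remainder has the order $(\log N+x)/n$, which is shown in \cite{BDDF} to be optimal for smooth spectral densities. Under the Sobolev assumptions of that paper, the bias term is $O(K^{-2r})$, which is $o(1/n)$ when $n/K$ is a power of $\log n$. In Theorem \ref{theo:KL} the density $f$ may vanish or be discontinuous, and the $f_k$ come from the same realization as $\hat f$.
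\end{rem}

\subsubsection{Aggregation of lag window estimators}

Multiplying the Fourier coefficients of $Y$ by weights in $[-1,1]$ gives a lag window estimator. Such estimators can be aggregated without splitting.

\begin{cor}\label{cor:lag}
Let $A_1,\ldots,A_N$, $N\ge2$, be linear maps on $\ct_K$ with operator norm at most $1$. There is an estimator $\hat f$ such that, for all $f\in\cf$ and $x>0$, with probability at least $1-e^{-x}-e^{-L}$:
\[
\norm{\hat f-f}^2\le\min_{1\le k\le N}\norm{A_kY-f}^2+30\,\sigma^2(x+2\log N).
\]
\end{cor}

\begin{proof}
Theorem 2.1 of \cite{Bel} gives this inequality, with probability at least $1-e^{-x}$, when $Y$ is a Gaussian vector with covariance $\sigma^2\,{\rm Id}$ and $f$ is replaced by its mean. Apply it in the model \eqref{eq:WN}, add $\norm{f-\Pi_Kf}^2$ to both sides, and use Theorem \ref{theo:main}.
\end{proof}

\section{Lower bounds}\label{sec:low}

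The next proposition shows that the noise level of Theorem \ref{theo:main} cannot be lowered by any constant factor. It also shows that this noise level forces $K=o(n)$.

\begin{prop}\label{prop:low}
Let $1\le K_n<n$ and $\sigma_n>0$, and assume that $\delta_\cf(\ce_n,\cg_{K_n,\sigma_n})\to0$. Then we have:
\[
\frac2{n^d\sigma_n^2}\le1-\frac{K_n}n+o(1).
\]
\end{prop}

\begin{proof}
Let $u=n^{-d/2}$, $f_0=1-u$ and $f_1=(1-u)(1+u\cos(K_n\omega_1))$. Both belong to $\cf$. The covariance matrices of the sample are $(1-u){\rm Id}$ and $(1-u)({\rm Id}+uB)$. The eigenvalues $b_j$ of $B$ satisfy $|b_j|\le1$ and $\sum_jb_j^2=n^{d-1}(n-K_n)/2$. The Hellinger affinity of the two laws is therefore:
\[
\prod_j\Big(\frac{2\sqrt{1+ub_j}}{2+ub_j}\Big)^{1/2}=\exp\Big(-\frac{1-K_n/n}{32}+o(1)\Big).
\]
In $\cg_{K_n,\sigma_n}$, the affinity is:
\[
\exp\Big(-\frac{\norm{f_1-f_0}^2}{8\sigma_n^2}\Big)=\exp\Big(-\frac{(1-u)^2}{16\,n^d\sigma_n^2}\Big).
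\]
A Markov kernel cannot decrease the affinity, and the affinity is uniformly continuous for the total variation distance. So the second quantity is at least the first minus $o(1)$. Taking logarithms gives the result.
\end{proof}

\begin{rem}
A polylogarithmic gap remains between the necessary condition $n/K\to\infty$ and the sufficient condition \eqref{eq:hyp}. We do not know the exact order of the threshold.
\end{rem}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:g}}

Let $\chi$ be an even function of class $C^2$, equal to $1$ on $[-L^2,L^2]$ and to $0$ outside $[-L^2-1,L^2+1]$, with $\chi,\chi',\chi''$ bounded by an absolute constant. Define $g_0$ and $g_1$ by:
\[
\hat g_0(\nu)=\chi(\nu)e^{-\nu^2/2},\qquad\hat g_1(\nu)=(1-|\nu|)_+^2.
\]
Both have integral $1$. The function $g_1(y)=2(y-\sin y)/(\pi y^3)$ lies between $c/(1+y^2)$ and $C/(1+y^2)$. With $\zeta=e^{-L^2}$, we set:
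\[
g=(g_0+\zeta g_1)/(1+\zeta).
\]
The condition on the support of $\hat g$ is clear.

For a function $F$, Fourier inversion gives $(1+y^2)|F(y)|\le\norm{\hat F}_{L^1}+\norm{\hat F''}_{L^1}$. We apply this to derivatives, noticing that $\nu^r\hat g_1(\nu)$ has a Lipschitz derivative for $r\ge1$. For large $L$ we obtain:
\begin{align*}
|g_1^{(r)}|\le Cr^2g_1\quad\text{and}\quad|g_0^{(r)}|&\le Cr^2(2L^2)^rg_1&&\text{for }r\ge1,\\
|g_0^{(r)}-\varphi^{(r)}|&\le\zeta^2g_1&&\text{for }0\le r\le L^2.
\end{align*}
For the last line we used that $\int_{|\nu|\ge L^2}|\nu|^{L^2+2}e^{-\nu^2/2}\,d\nu\le e^{-L^4/4}$. The case $r=0$ gives $\norm{g-\varphi}_{L^1}\le3\zeta$, as well as:
\begin{equation}\label{eq:glow}
(1+\zeta)g\ge\varphi+\zeta g_1/2>0.
\end{equation}

Let $1\le r\le L^2$. The integral representation of the Hermite polynomials gives $|\varphi^{(r)}(y)|\le(|y|+\sqrt r)^r\varphi(y)$. This is at most $(2L^2)^r\varphi(y)$ if $|y|\le L^2$, and at most $e^{-y^2/4}\le\zeta^2g_1(y)$ otherwise. Hence:
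\[
(1+\zeta)|g^{(r)}|\le(2L^2)^r\varphi+Cr^2\zeta g_1\le L^{3r}(\varphi+\zeta g_1/2).
\]
If $r>L^2$, then $1\le e^r\zeta$, so that:
\[
(1+\zeta)|g^{(r)}|\le Cr^2(2eL^2)^r\zeta g_1\le L^{3r}\zeta g_1/2.
\]
In both cases we conclude by \eqref{eq:glow}.\qed

\subsection{Proof of Lemma \ref{lem:polymer}}

We use Dobrushin's inductive argument \cite{Dob}. For a set of vertices $A$, let $Z_A$ be the sum defining $Z[z]$, restricted to the subsets of $A$. Let $\bar\Gamma$ be the closed neighborhood of $\Gamma$, so that $|\bar\Gamma|\le\Delta|\Gamma|$. For $j\in A$, sorting the subsets according to the component of $j$ gives:
\[
Z_A=Z_{A\setminus\{j\}}+\sum_{j\in\Gamma\subset A}z_\Gamma\,Z_{A\setminus\bar\Gamma}.
\]
We show by induction on $|A|$ that $Z_A$ is invertible and that $R_{A,j}=Z_A/Z_{A\setminus\{j\}}$ satisfies $\norm{R_{A,j}-1}_\rho\le1/2$. We have:
\begin{equation}\label{eq:rec}
R_{A,j}=1+\sum_{j\in\Gamma\subset A}z_\Gamma\,\frac{Z_{A\setminus\bar\Gamma}}{Z_{A\setminus\{j\}}}.
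\end{equation}
Removing the vertices of $\bar\Gamma$ one at a time, we write the last quotient as a product of at most $\Delta|\Gamma|$ factors $R_{A',j'}^{-1}$, with $|A'|<|A|$ and $j'\in\bar\Gamma$. Each factor has norm at most $2$. The assumption of the lemma then completes the induction.

Order the vertices, let $A_j$ be the set of vertices up to $j$, and set $\kappa_j=\log R_{A_j,j}$. Then $\log Z[z]=\sum_j\kappa_j$, with $\kappa_j(0)=0$ and $\norm{\kappa_j}_\rho\le\log2$.

We turn to locality. In \eqref{eq:rec}, the terms of degree at most $r$ involve only sets with $|\Gamma|\le r$. For such a set they involve only the terms of degree at most $r-|\Gamma|$ of the $R_{A',j'}$, and $j'$ is within distance $|\Gamma|$ of $j$. By induction, the terms of degree at most $r$ of $R_{A,j}$ involve only the $z_\Gamma$ with $\Gamma$ within distance $r$ of $j$. The same is then true for $\kappa_j$.

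Finally, the assumption of the lemma holds on the whole segment from $z$ to $z'$. Let $A$ be the set of all vertices. The derivative of $\log Z$ along the segment is $\sum_\Gamma(z'_\Gamma-z_\Gamma)Z_{A\setminus\bar\Gamma}/Z_A$, and each quotient has norm at most $2^{\Delta|\Gamma|}$. This gives \eqref{eq:lip}.\qed

\begin{thebibliography}{99}

\bibitem{Bel} P.~C. Bellec. Optimal bounds for aggregation of affine estimators. \emph{Ann. Statist.}, 46:30--59, 2018.

\bibitem{BL} L.~D. Brown and M.~G. Low. Asymptotic equivalence of nonparametric regression and white noise. \emph{Ann. Statist.}, 24:2384--2398, 1996.

\bibitem{BZ} L.~D. Brown and C.-H. Zhang. Asymptotic nonequivalence of nonparametric experiments when the smoothness index is $1/2$. \emph{Ann. Statist.}, 26:279--287, 1998.

\bibitem{BDDF} C.~Butucea, J.-F. Delmas, A.~Dutfoy, and R.~Fischer. Optimal exponential bounds for aggregation of estimators for the Kullback-Leibler loss. arXiv:1601.05686, 2016.

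\bibitem{BMR} C.~Butucea, A.~Meister, and A.~Rohde. Asymptotic equivalence of locally stationary processes and bivariate white noise. arXiv:2410.05751, 2024.

\bibitem{CP} C.~Chang and D.~Politis. Aggregation of spectral density estimators. \emph{Statist. Probab. Lett.}, 94:204--213, 2014.

\bibitem{DK} R.~Dahlhaus and H.~K\"unsch. Edge effects and efficient parameter estimation for stationary random fields. \emph{Biometrika}, 74:877--882, 1987.

\bibitem{DRZ} D.~Dai, P.~Rigollet, and T.~Zhang. Deviation optimal learning using greedy $Q$-aggregation. \emph{Ann. Statist.}, 40:1878--1905, 2012.

\bibitem{DNGBW} A.~Dharamshi, A.~Neufeld, L.~L. Gao, J.~Bien, and D.~Witten. Decomposing Gaussians with unknown covariance. arXiv:2409.11497, 2024.

\bibitem{Dob} R.~L. Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser. 2}, 177:59--81, 1996.

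\bibitem{GNZ} G.~K. Golubev, M.~Nussbaum, and H.~H. Zhou. Asymptotic equivalence of spectral density estimation and Gaussian white noise. \emph{Ann. Statist.}, 38:181--214, 2010.

\bibitem{Guy} X.~Guyon. Parameter estimation for a stationary process on a $d$-dimensional lattice. \emph{Biometrika}, 69:95--105, 1982.

\bibitem{IR} I.~A. Ibragimov and Y.~A. Rozanov. \emph{Gaussian Random Processes}. Springer, 1978.

\bibitem{KP} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.}, 103:491--498, 1986.

\bibitem{LB} G.~Leung and A.~R. Barron. Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory}, 52:3396--3410, 2006.

\bibitem{LBP} M.~Lou, G.~Bresler, and A.~Pananjady. Computationally efficient reductions between some statistical models. arXiv:2402.07717, 2024.

\bibitem{Nem} A.~Nemirovski. Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in Math. 1738. Springer, 2000.

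\bibitem{Nus} M.~Nussbaum. Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.}, 24:2399--2430, 1996.

\bibitem{Rod} L.~Rodino. \emph{Linear Partial Differential Operators in Gevrey Spaces}. World Scientific, 1993.

\bibitem{Wel} P.~D. Welch. The use of fast Fourier transform for the estimation of power spectra. \emph{IEEE Trans. Audio Electroacoust.}, 15:70--73, 1967.

\end{thebibliography}

\end{document}
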